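\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathsf M}
\newcommand{\X}{\mathsf X}
\renewcommand{\S}{\mathsf S}
\newcommand{\E}{\mathbf E}
\newcommand{\U}{\mathbf U}
\newcommand{\Cb}{\mathcal C_c^b}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Short proofs of maximal rigidity:\\ spectral gaps, atomic spectra and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Lachi\`eze-Rey recently obtained four rigidity theorems for stationary random measures and fields. A spectral gap gives maximal rigidity on strictly convex cones. An atomic spectrum gives perfect interpolation from any cone with interior. A lattice field with uniformly discrete values is periodic if its spectrum lies in a simply connected set. A certain field of finite range is rigid on balls of radius less than $2/\pi$, but not on balls of radius greater than $2$. We give a short self-contained proof of each. Three of the statements improve along the way: an atomic spectrum allows interpolation from any set containing arbitrarily large balls, periodicity holds whenever the spectrum contains no straight line, and the critical radius is exactly $1$.

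\medskip
\noindent{\bf Keywords:} Maximal rigidity, linear prediction, stealthy processes, quasicrystals, periodic fields.

\section{Introduction}

A random measure is \emph{maximally rigid} on a set if what it does there is a function of what it does elsewhere. The subject starts with the prediction theory of Kolmogorov and Wiener, in which a gap in the spectrum of a time series lets the past determine the future. In higher dimensions, Ghosh and Lebowitz \cite{GL} proved that point processes with a spectral gap, called \emph{stealthy}, are maximally rigid on bounded sets. The same conclusion for atomic spectra is in \cite{L24}. For stationary sequences with uniformly discrete values, a gap even forces periodicity \cite{BNS,BSW}.

Lachi\`eze-Rey \cite{L} carried the first two results over to unbounded cones and the third to $\Z^d$. He also found a rigidity phase transition for a field of finite range. These four theorems are the main results of \cite{L}. Their proofs pass through \emph{uniqueness pairs}, and call on Shapiro's uniqueness theorem \cite{Sh}, Cauchy transforms in the polydisc, Stolzenberg's theorem on polynomial convexity \cite{St} and the Oka--Weil theorem.

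We prove all four without these tools, and without any lemma from \cite{L} or \cite{L24}. Apart from basic real, complex and Fourier analysis, we only use two classical facts on Bessel functions, stated in Section \ref{sec:range}. After the notation below, the four sections can be read in any order.

\subsection{Random measures and their spectra}

Let $\Cb(A)$ be the space of bounded measurable functions whose support is a compact subset of $A\subset\R^d$. Put $\tau_xf=f(\cdot-x)$ and $\hat f(u)=\int e^{-iu\cdot x}f(x)\,dx$. Balls $B(x,r)$ are closed.

Let $\M$ be a centred weakly stationary random measure on $\R^d$, possibly complex. All we need to know is that $f\mapsto\M(f)$ is linear and that, for a non-negative locally finite measure $\S$ called the \emph{spectral measure},
\begin{equation}\label{eq:iso}
\|\M(f)\|^2:=\E|\M(f)|^2=(2\pi)^{-d}\int|\hat f|^2\,d\S<\infty,\qquad f\in\Cb(\R^d).
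\end{equation}
For a centred, square integrable stationary field $\X=(\X_m)_{m\in\Z^d}$, the spectral measure is a finite measure on $\T^d$, where $\T$ is the unit circle. With $u^k=u_1^{k_1}\cdots u_d^{k_d}$, finite sums satisfy
\begin{equation}\label{eq:isoZ}
\E\Big|\sum_ka_k\X_{m+k}\Big|^2=(2\pi)^{-d}\int_{\T^d}\Big|\sum_ka_ku^k\Big|^2\,\S(du).
\end{equation}

\subsection{Linear rigidity}

Call $\M(f)$ \emph{recoverable from $A$} if it is an $L^2$ limit of variables $\M(h)$ with $h\in\Cb(A)$. When this holds for every $f\in\Cb(\R^d)$, we say that $\M$ is \emph{perfectly interpolable from $A$}, or \emph{linearly maximally rigid} (LMR) on $A^c$.

By \eqref{eq:iso} and the projection theorem, $\M(f)$ is recoverable from $A$ exactly when every $\varphi\in L^2(\S)$ orthogonal to $\{\hat h:h\in\Cb(A)\}$ is orthogonal to $\hat f$. This is the duality which \cite[Theorem 1]{L} expresses with tempered distributions.

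\begin{remark}
Centring amounts to measuring errors by their variance, as the proofs in \cite{L} do. The results also hold for an uncentred measure of constant intensity $\lambda$. In Sections \ref{sec:gap} and \ref{sec:atomic}, replace $\S$ by $\S+(2\pi)^d|\lambda|^2\delta_0$, which restores \eqref{eq:iso} and preserves the hypotheses. In Section \ref{sec:range}, correct the mean of the estimator with the average of $\M$ over a large distant ball, whose variance is arbitrarily small.
\end{remark}

\subsection{Methods, earlier work and plan}

\begin{itemize}
\item Section \ref{sec:gap} treats stealthy measures with one Gaussian integral. The underlying uniqueness statement is due to Shapiro \cite{Sh}; the case we need is proved here instead of being quoted. Inserting a Gaussian factor is a classical device, familiar from the transform of Bros and Iagolnitzer and from the use of the heat equation for functions with a spectral gap \cite{EN}.

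\item Section \ref{sec:atomic} treats quasicrystals. The estimator of $\M(f)$ is just $\M(\tau_xf)$ for a suitable $x$. This is Bochner's compactness argument for almost periodic functions, whose link with atomic spectra is well known, see \cite{LSS}. The closest earlier use we know is by Bj\"orklund \cite{Bj}, who deduces LMR on bounded sets from \emph{revival sequences} of translations.

\item Section \ref{sec:periodic} treats periodicity and contains the main change of method. In \cite{L}, a value is predicted from an orthant, which is a problem in several complex variables. We predict from a half-space, in the tradition of Helson and Lowdenslager \cite{HL}. It then suffices to keep half of the terms of a real trigonometric polynomial, which we find by an averaging in the spirit of Schwartzman \cite{Sch}. The passage from half-spaces to balls is modelled on Boyle and Lind \cite{BL}. Taking powers of a polynomial, and deducing periodicity from countability, are ideas of Borichev, Sodin and Weiss \cite{BSW}, also used in \cite{L}.

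\item Section \ref{sec:range} treats the field of finite range, by dividing by a Bessel function along lines through the origin. Such a division is standard in support theorems for spherical means, see Agranovsky and Kuchment \cite{AK}.
\end{itemize}
Table \ref{tab} compares the ingredients with those of \cite{L}.

\section{Stealthy measures and convex cones}\label{sec:gap}

The measure $\M$ is \emph{stealthy} if $\S$ vanishes on some non-empty open set, which need not contain $0$. A convex cone $B$ is \emph{strictly convex} if it contains no pair $x,-x$ with $x\neq0$. The following result is that of \cite[Section 2.2]{L}.

\begin{theorem}\label{thm:gap}
A stealthy weakly stationary random measure is LMR on every closed strictly convex cone $B$.
\end{theorem}

\begin{proof}
Let $\S$ vanish on $B(u_0,3\varepsilon)$. We may assume $B\neq\{0\}$. The convex hull of the unit vectors of $B$ is compact, and misses $0$ by strict convexity. Separating it from $0$ gives $y\in\R^d$ and $c>0$ with
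\[
|y|=\varepsilon,\qquad y\cdot x\geqslant c|x|\quad(x\in B).
\]

Fix $f\in\Cb(\R^d)$, and let $\varphi\in L^2(\S)$ be orthogonal to $\hat h$ for all $h\in\Cb(B^c)$. The complex measure $\mu=\hat f\,\overline\varphi\,\S$ is finite by Cauchy--Schwarz, so
\[
g(x):=\int\widehat{\tau_xf}\;\overline\varphi\,d\S=\int e^{-iu\cdot x}\mu(du)
\]
is bounded and continuous. We have to show that $g(0)=0$.

We have $g(x)=0$ unless $x+\supp f$ meets $B$. Thus $g$ lives within a bounded distance of $B$, and $G(x):=g(x)e^{-y\cdot x}$ is $O(e^{-c|x|})$. In particular, $\hat G$ is real analytic. For $t>0$ and $|\xi-u_0|\leqslant\varepsilon$, Fubini's theorem and the Gaussian integral give
\begin{align*}
\Big|\int G(x)e^{i\xi\cdot x-|x|^2/4t}\,dx\Big|
&\leqslant(4\pi t)^{d/2}\int e^{t(|y|^2-|u-\xi|^2)}\,|\mu|(du)\\
&\leqslant(4\pi t)^{d/2}e^{-3\varepsilon^2t}\,|\mu|(\R^d),
\end{align*}
because $|u-\xi|\geqslant2\varepsilon$ for $|\mu|$-almost every $u$. Letting $t\to\infty$ yields $\hat G(-\xi)=0$. So the analytic function $\hat G$ vanishes on a ball, hence everywhere, and $g\equiv0$.
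\end{proof}

\section{Quasicrystal interpolation from thick sets}\label{sec:atomic}

A set is \emph{thick} if it contains balls of arbitrarily large radius. Cones with non-empty interior are thick, so the next statement contains the interpolation theorem of \cite[Section 3]{L}.

\begin{theorem}\label{thm:atomic}
If $\S$ is purely atomic, then $\M$ is perfectly interpolable from every thick set $A$.
\end{theorem}

\begin{proof}
Choose $x_n$ with $B(x_n,n)\subset A$. By diagonal extraction, we may assume that $e^{-iu\cdot x_n}$ converges at each of the countably many atoms $u$ of $\S$. For $f\in\Cb(\R^d)$, dominated convergence gives
\[
\|\M(\tau_{x_n-x_m}f)-\M(f)\|^2=(2\pi)^{-d}\int|e^{-iu\cdot x_n}-e^{-iu\cdot x_m}|^2\,|\hat f(u)|^2\,\S(du)\longrightarrow0
\]
as $m,n\to\infty$. For each fixed $m$, the function $\tau_{x_n-x_m}f$ is supported in $B(x_n,n)\subset A$ once $n$ is large. Hence $\M(f)$ is recoverable from $A$.
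\end{proof}

\begin{remark}
The region $\{(x,t):x\geqslant0,\ 0\leqslant t\leqslant\psi(x)\}$ is thick whenever $\psi(x)\to\infty$, however slowly. This answers \cite[Question 1]{L} positively.
\end{remark}

\section{Half-space prediction and periodicity}\label{sec:periodic}

\subsection{Spectra without lines}

In this section $\X$ is square integrable and strongly stationary, that is, its law is invariant under $\Z^d$. Its values lie in a \emph{uniformly discrete} set $\U\subset\mathbb C$: distinct points of $\U$ are at distance at least $\delta>0$. A configuration is \emph{$N$-periodic} if it is invariant under the whole lattice $N\Z^d$. A \emph{line} of $\T^d$ is a set
\[
\{ue^{itv}:t\in\R\},\qquad u\in\T^d,\quad v\in\R^d\setminus\{0\},
\]
where products and exponentials are taken coordinatewise.

\begin{theorem}\label{thm:periodic}
Suppose that $K=\supp\S$ contains no line. This holds in particular if $K$ lies in a simply connected subset of $\T^d$. Then $\X$ is almost surely $N$-periodic for some random $N\geqslant1$, and $\S$ is purely atomic. If $\X$ is ergodic, then $N$ can be taken deterministic and $K$ is finite.
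\end{theorem}

The simply connected case is the theorem of \cite[Section 4.1]{L}. The only approximation result we need is the following.

\begin{lemma}\label{lem}
Let $K\subset\T^d$ be a non-empty compact set containing no line, and let $v\in\R^d\setminus\{0\}$. There is a trigonometric polynomial $P(u)=\sum_{k\cdot v<0}p_ku^k$ with $\max_K|1-P|<1$.
\end{lemma}

\subsection{Proofs}

For $v\neq0$, let $G_v$ be the closure of $\{e^{itv}:t\in\R\}$. It is a non-trivial closed connected subgroup of $\T^d$, that is, a subtorus of positive dimension.

\begin{proof}[Proof of Lemma \ref{lem}]
For a continuous function $w$ on $\T^d$, let $w^*(u)=\int_{G_v}w(ug)\,dg$, where $dg$ is the Haar probability measure. This averaging keeps the monomials $u^k$ with $k\cdot v=0$ and kills the others.

Take $w=\operatorname{dist}(\cdot,K)$. No coset $uG_v$ lies in $K$, so $w^*>0$ everywhere, and $w^*-w>0$ on $K$. By compactness, $q^*-q>0$ on $K$ for any real trigonometric polynomial $q=\sum q_ku^k$ that is uniformly close enough to $w$. Since $q_{-k}=\overline{q_k}$,
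\[
q^*-q=-\sum_{k\cdot v\neq0}q_ku^k=\re Q,\qquad\text{where }Q:=-2\sum_{k\cdot v<0}q_ku^k.
\]
For small $\varepsilon>0$ we get $|1-\varepsilon Q|^2=1-2\varepsilon\re Q+\varepsilon^2|Q|^2<1$ on $K$. Take $P=\varepsilon Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periodic}]
If the closed set $K$ contains a line, it contains a coset of some subtorus $G_v$, and hence a loop $ue^{itp}$, $0\leqslant t\leqslant2\pi$, with $p\in\Z^d\setminus\{0\}$. This loop is not contractible even in $\T^d$, so no simply connected set contains $K$.

Now assume that $K$ contains no line. Translating $\U$, we may take $\X$ centred. We may also take $K\neq\emptyset$, as otherwise $\X=0$.

\smallskip
\emph{Step 1: predicting each site from sites of smaller norm.}
The polynomial given by Lemma \ref{lem} for a unit vector $v$ has finitely many frequencies $k$. They therefore satisfy $k\cdot v'\leqslant-c_v<0$ for all $v'$ in a neighbourhood of $v$. Finitely many such neighbourhoods cover the unit sphere. Hence there are constants $c,L>0$ and $\theta\in(0,1)$ such that each $m\in\Z^d\setminus\{0\}$ has a polynomial $P$ with $\max_K|1-P|\leqslant\theta$, whose frequencies satisfy
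\[
|k|\leqslant L,\qquad k\cdot m\leqslant-c|m|.
\]
Put $n=\lfloor c|m|/L^2\rfloor$, expand $1-(1-P)^n=\sum_ka_ku^k$, and define the predictor $\pi_m(x)=\sum_ka_kx_{m+k}$. Each $k$ occurring here is a sum of $j$ frequencies of $P$, with $1\leqslant j\leqslant n$. Thus
\[
|m+k|^2\leqslant|m|^2-2jc|m|+j^2L^2<|m|^2,
\]
so $\pi_m$ only involves sites of norm less than $|m|$. By \eqref{eq:isoZ},
\[
\E|\X_m-\pi_m(\X)|^2\leqslant\theta^{2\lfloor c|m|/L^2\rfloor}\,\E|\X_0|^2.
\]

\emph{Step 2: counting configurations.}
These bounds are summable in $m$, so $\sum_{m\neq0}|\X_m-\pi_m(\X)|^2$ is almost surely finite. Therefore $\X$ almost surely belongs to one of the sets
\[
\Omega_R=\big\{x\in\U^{\Z^d}:|x_m-\pi_m(x)|<\delta/2\text{ for all }|m|>R\big\},\qquad R\in\mathbb N.
\]
Two elements of $\Omega_R$ that agree on $\{|m|\leqslant R\}$ are equal. Indeed, at a site of least norm where they differed, they would have the same predictor, so their values would be less than $\delta$ apart. As $\U$ is countable, so is each $\Omega_R$. The law of $\X$ is thus purely atomic.

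By stationarity, all translates of an atom have the same mass, so its orbit $O$ is finite. Its stabiliser has index $N=|O|$ and hence contains $N\Z^d$. This proves periodicity.

Finally, the covariance of $\X$ is the sum over these orbits of the functions $m\mapsto\E[\X_m\overline{\X_0}\,1_{\{\X\in O\}}]$. Each is positive definite and periodic, so its spectral measure has finite support, and $\S$ is the sum of these measures. In the ergodic case there is only one orbit.
\end{proof}

\subsection{Examples and discussion}

A single line can destroy periodicity. If $(\xi_j)_{j\in\Z}$ are independent uniform signs and $p\in\Z^d\setminus\{0\}$, the field $\X_m=\xi_{p\cdot m}$ has spectrum $\{e^{itp}:t\in\R\}$, and is almost surely not $N$-periodic for any $N$.

It is asked in \cite[Section 4.2]{L} whether the absence of lines is a sufficient condition. It is sufficient for periodicity, by Theorem \ref{thm:periodic}, but not for the approximation from an orthant used there. To see this, let $b(z)=(2z-1)/(2-z)$. The curve $\{(z,b(z)):z\in\T\}\subset\T^2$ contains no line, since $|b'|$ is not constant on $\T$. Yet if all frequencies of $P$ have positive coordinates, then $1-P(z,b(z))$ is holomorphic near the closed unit disc and equals $1$ at $z=0$. Its maximum modulus on $\T$ is therefore at least $1$.

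\section{The critical radius for a finite-range field}\label{sec:range}

Let $\beta=1_{B(0,1)}$, and let $\M$ have covariance measure $(\beta*\beta)(x)\,dx$. Equivalently,
\begin{equation}\label{eq:ma}
\|\M(f)\|^2=\int_{\R^d}|f*\beta|^2,\qquad f\in\Cb(\R^d).
\end{equation}
In \cite[Section 5]{L}, rigidity on $B(0,\rho)$ is proved for $\rho<2/\pi$ and disproved for $\rho>2$.

\begin{theorem}\label{thm:range}
The measure $\M$ is LMR on $B(0,\rho)$ if and only if $\rho\leqslant1$. For $\rho>1$, $f\in\Cb(B(0,\rho))$ and $h\in\Cb(B(0,\rho)^c)$,
\begin{equation}\label{eq:lower}
\|\M(f)-\M(h)\|^2\geqslant\int_{B(0,\rho-1)}|f*\beta|^2.
\end{equation}
The right side is positive if $f\geqslant0$ and $\int f>0$. It equals $\|\M(f)\|^2$ if $\rho>2$ and $f$ is supported in $B(0,\rho-2)$.
\end{theorem}

We have $\hat\beta(u)=j(|u|)$, where $j(z)=(2\pi)^{d/2}z^{-d/2}J_{d/2}(z)$ is even and entire, and $j(0)>0$. We use two facts about the Bessel function $J_{d/2}$. First, its zeros are real \cite[\S15.25]{W}. Second, with $\alpha=(d+1)\pi/4$, Hankel's formula \cite[\S7.21]{W} reads
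\[
J_{d/2}(z)=\sqrt{\frac2{\pi z}}\Big(\cos(z-\alpha)+O\big(e^{|\im z|}/|z|\big)\Big),\qquad\re z\geqslant0,\quad|z|\to\infty.
\]
The half-circles $|z|=\alpha+n\pi$, $\re z\geqslant0$, stay at distance at least $\pi/2$ from the zeros of $\cos(z-\alpha)$. Since $|\cos(a+ib)|^2=\cos^2a+\sinh^2b$ and $j$ is even, there is $c>0$ such that, for all large integers $n$,
\begin{equation}\label{eq:bessel}
|j(z)|\geqslant c\,|z|^{-(d+1)/2}e^{|\im z|}\qquad\text{on the circle }|z|=\alpha+n\pi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:range}]
{\bf Rigidity.} By \eqref{eq:ma}, it suffices to show that the functions $h*\beta$ with $h\in\Cb(B(0,1)^c)$ are dense in $L^2(\R^d)$. Let $g\in L^2(\R^d)$ be orthogonal to them. Then the continuous function $k=g*\beta$ vanishes outside $B(0,1)$. For each unit vector $\omega$, the function $z\mapsto\hat k(z\omega)$ is therefore entire and $O(e^{|\im z|})$.

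Put $F_\omega(z)=\hat k(z\omega)/j(z)$. Since $\hat k/\hat\beta=\hat g\in L^2(\R^d)$, polar coordinates give
\begin{equation}\label{eq:L2}
\int_\R|F_\omega(r)|^2\,|r|^{d-1}\,dr<\infty\qquad\text{for almost every }\omega.
\end{equation}
Fix such an $\omega$. A pole of $F_\omega$ would be real and non-zero, which \eqref{eq:L2} forbids, so $F_\omega$ is entire. By \eqref{eq:bessel}, it is $O(|z|^{(d+1)/2})$ on a sequence of circles tending to infinity. Cauchy's estimates make it a polynomial, and \eqref{eq:L2} makes it zero. Hence $g=0$.

{\bf Non-rigidity.} If $h$ vanishes on $B(0,\rho)$, then $h*\beta$ vanishes on $B(0,\rho-1)$, so \eqref{eq:ma} gives \eqref{eq:lower}. For $f\geqslant0$ with $\int f>0$,
\[
\int_{B(0,\rho-1)}f*\beta=\int f\cdot(\beta*1_{B(0,\rho-1)})>0,
\]
because the last convolution is positive on $\{|x|<\rho\}$. If $f$ is supported in $B(0,\rho-2)$, then $f*\beta$ is supported in $B(0,\rho-1)$, which gives the final claim.
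\end{proof}

\begin{remark}
For $\rho>2$, non-rigidity is stated in \cite{L} for $f$ with support $B(0,\rho)$, and proved there for $f$ supported in $B(0,\rho-2)$. Theorem \ref{thm:range} covers the second class, and the non-negative functions of the first, such as $1_{B(0,\rho)}$. The statement cannot be read as applying to \emph{every} $f$ with support $B(0,\rho)$. For $d=1$, take $f(x)=e^{i\pi x}1_{[-\rho,\rho]}(x)$ and $f_n(x)=e^{i\pi x}\chi(x/n)$, where $\chi$ is a smooth cutoff equal to $1$ on $[-1,1]$. As $e^{i\pi x}$ integrates to $0$ on intervals of length $2$, we have $\int|f_n*\beta|^2=O(1/n)$. So $\M(f-f_n)\to\M(f)$, while $f-f_n$ vanishes on $[-\rho,\rho]$ for $n>\rho$. Removing a thin layer around $\pm\rho$ costs arbitrarily little by \eqref{eq:ma}, so $\M(f)$ is recoverable from $[-\rho,\rho]^c$.
\end{remark}

\section{Appendix: Comparison of the proofs}

\begin{table}[h]
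\centering\small
\begin{tabular}{|p{2.2cm}|p{5.3cm}|p{4.7cm}|}
\hline
Result & Ingredients in \cite{L} & Ingredients here\\
\hline
Stealthy (Theorem \ref{thm:gap}) & Shapiro's theorem, quoted and then extended to distributions & A Gaussian integral and the identity theorem\\
\hline
Quasicrystals (Theorem \ref{thm:atomic}) & Discretisation, boundary limits of a Cauchy transform in the polydisc, return to $\R^d$, linear change of variables & Diagonal extraction and dominated convergence\\
\hline
Periodicity (Theorem \ref{thm:periodic}) & Stolzenberg's theorem, the Oka--Weil theorem, prediction from every orthant, counting & Weierstrass approximation of $\operatorname{dist}(\cdot,K)$, prediction from half-spaces, counting\\
\hline
Finite range (Theorem \ref{thm:range}) & Paley--Wiener--Schwartz, a radialisation lemma of \cite{L24}, Bessel asymptotics, Jensen's formula & Bessel zeros and asymptotics, Cauchy's estimates\\
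\hline
\end{tabular}
\caption{What each proof rests on.}\label{tab}
\end{table}

\end{document}
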